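# A short proof of the classification of two-colour rectangular tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aichholzer et al. classified, for 33 of 39 classes of inventories, the problem of tiling a rectangle with prescribed numbers of two-coloured square tiles. We give a short, self-contained proof of their whole classification. The same argument settles one of their six open classes.

## 1. The theorem

A *tile* is a unit square whose edges are labelled 0 or 1. It *points* through its edges labelled 1. Up to rotation there are six types: I (no 1s, also called *blank*), II (one), III (two opposite), IV (two adjacent), V (three) and VI (four).

An instance is a board with $w$ columns and $h\ge w$ rows, together with nonnegative integers $n_1,\dots,n_6$ of sum $wh$. A *tiling* uses exactly $n_i$ tiles of type $i$, with matching labels on shared edges. Rotations are allowed, and the border is unconstrained. The *class* of the instance is the set of types with $n_i>0$.

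Exchanging 0 and 1 swaps I with VI and II with V. Up to this *duality* there are 39 classes. Those with at most three types were treated in [1]. The best previous result is the classification of 33 classes in [2, Table 1], which is parts (a)–(c) below. Part (d) was conjectured in [2].

**Theorem.** *Up to duality:*

*(a) The class ⟨I,VI⟩ never has a tiling. The 24 classes with $n_6=0$ other than ⟨I,III⟩, ⟨I,V⟩ and ⟨I,III,V⟩ always have one.*

*(b) The classes ⟨I,III⟩, ⟨I,III,VI⟩, ⟨I,V⟩, ⟨I,III,V⟩ and ⟨I,IV,VI⟩ are decidable in polynomial time, with the input in binary.*

*(c) The classes ⟨I,II,VI⟩, ⟨I,II,IV,VI⟩ and ⟨I,II,V,VI⟩ are decidable in time polynomial in $wh$.*

*(d) The class ⟨I,II,IV,V,VI⟩ is decidable in polynomial time.*

**What is new.** The proof in [2] proceeds class by class. We encode a tiling by independent row and column words, which lets us treat the classes together.

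- One list of tiles replaces the separate constructions for the 24 classes in (a).
- Two explicit patterns replace the nested cases for ⟨I,V⟩ and ⟨I,III,V⟩.
- One inequality, proved by an injection and matched by lattice paths, replaces three separate analyses of barriers between I and VI. It also gives (d).
- One generic sweep replaces the tailored dynamic programs for (c). We never find or pack an optimal decomposition into rectangles. The sweep's running time has higher degree than that of the programs in [2].

From [2] we take duality, filling in reading order, the straight-line argument for ⟨I,III,VI⟩, the corner staircase, and the use of framed rectangles, including the threshold $2w$ and the box with holes. The sweep is the standard transfer-matrix method. No result of [1] or [2] is assumed.

## 2. Words

A tiling is a labelling of the unit edges of the board. The *horizontal state* of a cell is 0 or 1 if its left and right edges both carry that label, and $\ast$ if they differ. The *vertical state* is defined likewise. The type of a cell is the unordered pair of its states:

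$$\mathrm I=\{0,0\},\quad \mathrm{II}=\{0,\ast\},\quad \mathrm{III}=\{0,1\},\quad \mathrm{IV}=\{\ast,\ast\},\quad \mathrm V=\{1,\ast\},\quad \mathrm{VI}=\{1,1\}.$$

A *row word* lists the horizontal states in a row, and a *column word* lists the vertical states in a column. A word arises from labels exactly when successive digits are separated by an even number of stars if they are equal, and by an odd number otherwise. Call such a word *legal*.

Row words and column words involve disjoint sets of edges. Hence **any choice of legal row words and legal column words gives matching labels.**

Factors (contiguous subwords) of legal words are legal, and adding stars at either end preserves legality. So we may always *star* a prefix or suffix, that is, replace it by stars.

Below, $x^\bullet$ denotes a possibly empty run of $x$. Ordered pairs mean (horizontal state, vertical state).

**Proof of (a).** Tiles I and VI cannot be adjacent, which settles ⟨I,VI⟩.

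Let $n_6=0$. Orient II as $(\ast,0)$, III as $(1,0)$ and V as $(1,\ast)$. Let $S$ be one tile of type II or IV, and omit $S$ if there is none. Fill the board in reading order with the list

$$\mathrm{II}^\bullet\ \ \mathrm I^{n_1}\ \ S\ \ \mathrm{III}^{n_3}\ \ \mathrm V^{n_5}\ \ \mathrm{IV}^\bullet .$$

Its horizontal states form the legal word $\ast^\bullet\,0^\bullet\ast1^\bullet\,\ast^\bullet$. If $S$ is omitted, the word is still legal, because outside the three excepted classes only one digit then occurs. So all row words are legal.

Apart from $S$, the vertical states read $0^\bullet\ast^\bullet$. Move the row containing $S$ to the top. Each column word is now $0^\bullet\ast^\bullet$, possibly preceded by one star, and so is legal. ∎

**The classes ⟨I,III⟩ and ⟨I,III,VI⟩.** There are no stars, so every word is constant. A tiling is a choice of $a$ columns and $b$ rows with digit 1 such that

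$$n_6=ab,\qquad n_3+2n_6=ah+bw.$$

Equivalently, $ah$ and $bw$ are the two roots of $z^2-(n_3+2n_6)z+whn_6$. We solve this quadratic and test, for both orders of the roots, whether $a\in[0,w]$ and $b\in[0,h]$ are integers. ∎

## 3. The classes ⟨I,V⟩ and ⟨I,III,V⟩

**Proposition 1.** *In these classes put $M=n_3+n_5$.*

- *If $n_5=1$, a tiling exists iff $M\ge y$ and $\lfloor M/y\rfloor+(M\bmod y)\le x$ for $(x,y)=(w,h)$ or $(h,w)$.*
- *If $n_5\ge2$, a tiling exists iff $M+n_3\ge2w$ or $M\in\{w,\,h,\,w+h-1\}$.*

**Proof.** *The case $n_5=1$.* There is a single star. Suppose it is horizontal, the other case being symmetric. All column words are constant, and $c\ge1$ of them have digit 1. Up to reflection, the starred row is $1^r\ast0^\bullet$. As there is no VI, all other row words are zero, and so are the first $r$ column words. Thus $M=ch+r$ with $c+r\le w$, and all such $c\ge1$, $r\ge0$ are realizable. The sum $c+r$ is least for $c=\lfloor M/h\rfloor$.

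*Necessity for $n_5\ge2$.* A III or V with a 0 on its left or right has vertical state 1. This gives the following observation.

> If a board has a blank column and a nonblank tile, then some column word consists entirely of 1s.

Indeed, take a column that contains a nonblank tile and is next to a blank column.

So either every column or every row contains a nonblank tile. After possibly transposing, assume that every column does. Suppose $M+n_3=n_5+2n_3<2w$. Then some column contains just one nonblank tile, and that tile is a V. It must point vertically out of the board, so we may assume that it lies in the top row.

If all nonblank tiles lie in this row, then $M\in\{w,h\}$. Otherwise apply the observation to the board without its top row. It gives a column that is entirely nonblank, including its top cell. Hence $M\ge w+h-1$, and $M<2w$ forces equality.

*Sufficiency for $n_5\ge2$.* Blank rows at the bottom of the board can be given the word $1^w$, which fills them with IIIs. Starring suffixes of column words turns any number of these IIIs into Vs. Call such rows *spare*.

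Spare rows handle $w\mid M$ and, after transposing, $M=h$. If $M=w+h-1$ and $M+n_3<2w$, then $n_3=0$, and we fill the top row and left column with Vs.

It remains to treat $M+n_3\ge2w$ with $M=qw+r$ and $0<r<w$. Here $1\le q<h$. Words not mentioned below are zero.

*Suppose $n_3\ge w-r$.* Give the first two rows the words $1^{r-1}\ast0^{w-r}$ and $1^w$, and give column $r$ the word $1\ast0^\bullet$. This makes $w+r$ nonblank tiles, two of them Vs. Starring prefixes of the first $r-1$ columns turns up to $2(r-1)$ more into Vs. With $q-1$ spare rows we obtain every value $2\le n_5\le M-(w-r)$.

*Suppose $n_3<w-r$.* Then $M>w+r$, so $q\ge2$. Put $\varepsilon=n_3\bmod2$, and give the first three rows the words

$$\ast^{r-\varepsilon}\,0^{w-r+\varepsilon},\qquad \ast^r\,1^{w-r},\qquad 1^w.$$

Give the first $r$ columns the word $11\ast0^\bullet$. Leave $\lfloor n_3/2\rfloor$ other columns zero, and give the rest the word $0\ast\ast\,0^\bullet$. This makes $2w+r$ nonblank tiles, of which $n_3$ are IIIs and the rest are Vs. Add $q-2$ spare rows of Vs. ∎

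## 4. Separating I from VI

Throughout this section,

$$n_1,n_6>0,\qquad n_3=0,\qquad\text{and}\qquad n_4>0\ \text{ or }\ n_2n_5>0.$$

Call V and VI *black*, and put

$$B=n_5+n_6,\qquad u=n_2+n_5,\qquad k=n_4,\qquad m=u+k.$$

Thus $m$ counts the tiles that have a star.

**Lemma 2.** *A tiling exists if (i) $k>0$ and $m\ge w$; or (ii) $k=0$, $m=w$ and $w\mid B$; or (iii) $k=0$ and $m>w$.*

**Proof.** Orient II as $(0,\ast)$ and V as $(1,\ast)$. For (i) and (ii), fill the board in reading order with

$$\mathrm V^\bullet\ \ \mathrm{VI}^{n_6}\ \ \big[\,\mathrm V^\bullet\ \mathrm{IV}^j\ \mathrm{II}^\bullet\,\big]\ \ \mathrm I^{n_1}\ \ \mathrm{II}^\bullet\ \ \mathrm{IV}^\bullet ,$$

where the bracket holds exactly $w$ tiles, and $j\ge1$ in case (i). Each column meets the bracket once, so its word is $\ast^\bullet\,1^\bullet\ast0^\bullet\,\ast^\bullet$, which is legal.

The horizontal states read $1^B\ast^j0^\bullet\ast^\bullet$. The rows are therefore legal if $j$ is odd, and also in case (ii). If $j\ge2$ is even, remove one IV from the bracket and reinsert it at the position of the bracket that falls in the last column. Each row word is then a factor of the legal word for $j-1$, possibly followed by a star.

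For (iii), assume by duality that $n_1+n_2\ge wh/2\ge w$. Trade a V and a II for a IV and a I, and form the list for (i). At least $w$ tiles follow the IV, so there is a cell below it, and this cell comes after the bracket. Remove one I from the list and reinsert it there. All words keep their form. Now relabel the edge between this I and the IV with 1, which undoes the trade. ∎

Call an instance *sparse* if Lemma 2 does not apply. This condition is self-dual and implies $m\le w$.

Every tiling of a sparse instance has a star-free row word and a star-free column word. Otherwise $m=w$ and $k=0$, and all stars belong to words of one direction. The words of the other direction are then constant and of length $w$. This gives $w\mid B$, contradicting sparseness.

Fix such a row and column, and call them the *cross*. They carry the same digit because there is no III. Call this digit the *background*. Duality exchanges the two backgrounds.

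**Lemma 3.** *If a sparse instance has a tiling with background 0, then*

$$B\le F(u,k):=\lfloor u^2/4\rfloor+ku+\binom k2. \tag{1}$$

**Proof.** A black cell $c$ lies off the cross. Starting at $c$ itself, walk along its row towards the cross until the first cell $P$ with a horizontal star. This happens at the cross at the latest, since no cell of the cross has a state 1. Walk likewise along the column of $c$ to the first cell $Q$ with a vertical star. As $c$ is not a IV, $P\ne Q$.

The unordered pair $\{P,Q\}$ determines $c$: of their rows, $c$ lies in the one farther from the cross, and likewise for their columns.

Suppose that $s$ of the IIs and Vs have a horizontal star and $t=u-s$ have a vertical star. Then there are at most $st+k(s+t)+\binom k2\le F(u,k)$ possible pairs. ∎

**Lemma 4.** *If $m\le w$, $n_2+n_4\ge2$ and (1) holds, then a tiling exists.*

**Proof.** Draw a lattice path from the left side of the board to the top, using steps $R$ (right), $U$ (up) and $D$ (diagonally up and right). A unit edge not on the path gets label 1 if it lies in the closed top-left region cut off by the path, and 0 otherwise. We choose the labels of the steps $R$ and $U$ and write them as subscripts.

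Suppose that the path contains neither $R_0U_0$ nor $U_1R_1$, and that its steps along the border have label 1. Then each step creates its own tile:

- a step $D$ makes the cell it cuts a IV;
- a step labelled 0 makes the adjacent inner cell a V;
- a step labelled 1 makes the adjacent outer cell a II.

All other cells are VIs (inside) or blank (outside). The number of black cells, which we call the *area*, is the number of pairs consisting of a step $R$ or $D$ and a later step $U$ or $D$.

A path with $\mu\le m$ steps puts nonblank tiles only in the first $\mu$ rows and columns, so it fits. If it leaves some IVs unused, then $\mu<h$, and we put them at the start of the blank bottom row by starring. So we only need a path of area $B$. Assume first that $k\ge1$.

*Case 1: $x:=B-ku-\binom k2>0$.* By (1) there is a least $s\ge1$ with $s(u-s)\ge x$. Put $t=u-s$ and $d=st-x$. Minimality gives $x>(s-1)t$, so $0\le d<t$. The path

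$$R^{t-d}\,D\,R^d\,D^{k-1}\,U^s$$

has area $B$. Label $n_2$ of its straight steps 1, including the first $U$ if $n_2>0$, and label the others 0. The factor $RU$ occurs only if $k=1$, and then $n_2>0$.

*Case 2: $x\le0$ and $u\ge1$.* Take the least $j\ge1$ with $B\le ju+\binom j2$. Then $B\ge n_5+\binom j2$. This is clear for $j=1$, and for $j\ge2$ minimality gives $B\ge(j-1)u+\binom{j-1}2+1\ge u+\binom j2$. The paths

$$D^{j-1}R_0^{n_5}D\,R_1^{n_2}\qquad\text{and}\qquad R_0^{n_5}R_1^{n_2}D^j$$

have areas $n_5+\binom j2$ and $ju+\binom j2$. Swaps $DR\to RD$ lead from the first to the second, and each adds 1 to the area. Stop at area $B$.

*Case 3: $u=0$.* Take the least $j$ with $B\le\binom j2$, so that $d=\binom j2-B\le j-2$. According as $d$ is $0$, $2i+1$ or $2i+2$, use

$$D^j,\qquad D^iR_1R_1D^{j-2-i},\qquad\text{or}\qquad D^iR_1R_1D^{j-4-i}U_1U_1 .$$

The area is $\binom j2-d=B$. Each doubled straight step creates two adjacent IIs. Relabelling their common edge with 1 turns them into IVs.

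Finally let $k=0$, so that $n_2\ge2$ and $n_5\ge1$. Trade a V and a II for a IV and a I. Both sides of (1) drop by one, since $F(u-2,1)=F(u,0)-1$, so Case 1 or 2 applies. The step $D$ is not preceded by $U$, so the cell below the IV is blank. Undo the trade as in Lemma 2. ∎

**Proof of (d) and the rest of (b).** For ⟨I,II,IV,V,VI⟩ and ⟨I,IV,VI⟩, Lemmas 2–4 and duality show that a tiling exists iff

$$m\ge w\qquad\text{or}\qquad\min(n_1+n_2,\ n_5+n_6)\le F(n_2+n_5,\,n_4).$$

In the second class, the inequality on the right itself forces $n_4\ge2$, as Lemma 4 requires. ∎

## 5. The pseudo-polynomial classes

A *change* on a grid line is a pair of consecutive unit edges with different labels. A tiling is *tame* if every horizontal grid line has at most eight changes, or every vertical one does.

**Lemma 5.** *Some algorithm running in time polynomial in $wh$ accepts every instance with a tame tiling and rejects every instance with no tiling.*

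**Proof.** Place tiles in reading order, maintaining the set of reachable states. A state records the number of tiles of each type used so far and the labels on the frontier, which consists of $w$ horizontal edges and one vertical edge. Keep only states whose $w$ horizontal labels have at most 17 changes. There are polynomially many.

These labels are a prefix of one grid line followed by a suffix of another. So no tiling with at most eight changes per horizontal line is lost. Run the same sweep on the transposed board. ∎

It remains to make tilings tame. Consider a rectangle tiled by I, II and VI, and call an edge-connected component of VIs a *block*. A cell adjacent to two VIs is itself a VI, so blocks are rectangles. The cells adjacent to a block are IIs. They form its *frame*, and their number is its *cost*. Different frames are disjoint.

A *strip* is a block touching two opposite sides. A *corner block* is one containing a corner cell. All other blocks are *loose*, and so are all IIs outside the frames of corner blocks. Let $e$ be the number of loose IIs, and let $\beta$ be the largest short side of a loose block (0 if there is none).

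Suppose that no strip is loose. Then a loose block with sides $\ell\ge b$ touches at most one side, so it costs at least $\ell+2b$. In particular, $e\ge3\beta$.

**Lemma 6.** *Let $\Sigma$ be a side of length $L$. Suppose that no strip is loose or touches $\Sigma$, and that*

1. *$e$ plus the costs of the corner blocks touching $\Sigma$ is at most $L$;*
2. *the band of depth $\beta+1$ along $\Sigma$ lies in the rectangle and avoids the other corner blocks and their frames.*

*Then the tiles can be rearranged so that every grid line perpendicular to $\Sigma$ has at most two changes, with no new 1s on the other three sides.*

**Proof.** Replace everything loose by blanks. A corner block touching $\Sigma$, with its frame, extends along $\Sigma$ by at most its cost. So the band contains a blank window of length $e$.

Lay the loose blocks side by side in this window, with their long sides on $\Sigma$. With its frame, each takes $\ell+2b$ IIs and length $\ell+2\le\ell+2b$. Each remaining II takes one cell on $\Sigma$ and points outward. Everything fits.

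Every block now touches $\Sigma$ or the opposite side. So the 1s on a perpendicular grid line form a prefix and a suffix. ∎

**Lemma 7.** *In the class ⟨I,II,VI⟩, a tiling exists if $n_2\ge2w$. If $n_2<2w$ and a tiling exists, then a tame one exists.*

**Proof.** Let $n_2\ge2w$, and write $n_6=qw+r$ with $0\le r<w$. Then $h-q\ge3$. Put VIs in the bottom $q$ rows and in the first $r$ cells of the top row. The frames are disjoint and cost at most $2w$. The blanks in each row form a suffix, so starring turns any number of them into IIs.

Now take a tiling with $n_2<2w$. We may assume $w\ge10$, since otherwise it is tame. A strip costs at least $w$, and a loose strip costs at least $2w$.

If there is a strip, it is therefore unique and lies along a side. Apply Lemma 6 to the opposite side. Condition 1 holds because fewer than $w$ IIs lie outside the strip's frame. Condition 2 holds because the space beyond that frame is nonempty and already contains each loose block with its frame.

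So assume there is no strip. Let a costliest corner block have width $x$ and height $y$, hence cost $x+y$. Put $x=y=0$ if there is no corner block.

*Case 1: $n_2-x-y\le w$.* If $e\le3$, the tiling is already tame, since the 1s on a grid line form a prefix, a suffix and at most three further edges. Otherwise

$$(w-x)+(h-y)>e\ge\max(4,3\beta)\ge2\beta+2.$$

So one of the two sides away from that block is at distance at least $\beta+2$ from it. Apply Lemma 6 to this side. Condition 1 follows from the case hypothesis. Condition 2 holds because any other corner block, with its frame, extends by at most its cost, which is at most $w-e\le w-\beta-1$.

*Case 2: $n_2-x-y>w$.* Every corner block has cost $c<n_2/2$ and area at most $c^2/4$. Every loose block has cost $c\le n_2$ and area $\ell b\le(\ell+2b)^2/8\le c^2/8$. In both cases the area is at most $cn_2/8$. Summing over the blocks and putting $t=\lceil n_2/4\rceil$, we get

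$$n_6\le\frac{n_2^2}8<\frac{(n_2+1)^2-4}8\le t\,(n_2+1-2t).$$

Hence $n_6=qt+r$ with $0\le r<t$ and $q\le n_2-2t<w$.

Start afresh. Put a block of height $q$ and width $t$ at the top left, and a block of height $r$ and width 1 at the top right, omitting empty blocks. They fit with their frames, since $t+3\le w$. Their total cost $C$ is at most $q+t+r+1\le n_2$. The first and last columns contain at least $2h-C>n_2-C$ blanks. Turn $n_2-C$ of these into IIs pointing outward horizontally. The result is tame. ∎

**Lemma 8.** *If a sparse instance with $n_2+n_4=1$ has a tiling with background 0, then it has a tame tiling.*

**Proof.** From any black cell, repeatedly step towards the row or the column of the cross through an edge labelled 1. This is possible while the current cell is black, so the walk ends at the unique II or IV. Let $c$ be that IV, or the black cell to which that II points. Every such walk passes through $c$, which lies off the cross.

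After reflections, all black cells therefore lie weakly above and to the left of $c$. The II, if present, is directly below or to the right of $c$. Say $c$ is in row $p+1$ and column $q+1$.

The tile at $c$ must point up and left. The $q$ cells to its left have blanks below them, so one after another they are forced to be Vs pointing left, right and up. Likewise the $p$ cells above $c$ are Vs pointing up, down and left.

Let $\sigma$ be the number of Vs other than $c$. Dualize the enclosed box of $p$ rows and $q$ columns. It becomes a tiling by I, II and VI with the following properties:

> Its right and bottom sides are labelled 0. It has $n_6$ blanks and $n=\sigma-p-q$ tiles of type II.

Call any such tiling, of any dimensions $p,q\ge1$, a *core*. Reversing the construction turns any core into a tiling of our instance. It fits because $p+2,\,q+2\le\sigma+1\le w$, and each grid line gains at most two changes.

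Put $Z=\sigma+n_6$. If $Z\le8$, then $q+1\le7$ and the given tiling is tame. So assume $Z\ge9$ and, transposing the core if necessary, $p\le q$. If $n\le q$, apply Lemma 6 to the top side of the core. Its hypotheses hold because no block touches the right or bottom side.

If $n>q$, we build a new core. Put $x=\lfloor\sqrt Z\rfloor$ and $y=\lfloor Z/x\rfloor$, so that $3\le x\le y\le x+2$. From $n+n_6\le pq$ we get $Z+1\le(p+1)(q+1)$. Hence

$$x\le q\qquad\text{and}\qquad(x+y)^2\le4Z+4\le(p+q+2)^2.$$

A core with $x-1$ rows and $y$ columns must contain

$$n'=\sigma-(x-1)-y\ \ge\ n-1\ \ge\ x$$

IIs, and therefore $r=xy+x-1-Z$ VIs. Note that $0\le r<x$.

Put the VIs at the start of the first row. Their frame fits and costs at most $r+1\le n'$. Every blank except the one in row 2 and column $r+1$ can now be turned into a II, one at a time. Below row 2, star prefixes of row words. In the first two rows, star prefixes of column words, working from left to right. Since $n_6\ge1$, we can stop at exactly $n'$ IIs.

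The right and bottom sides stay 0, and each horizontal grid line has at most three changes. This core gives a tame tiling. ∎

**Proof of (c).** For ⟨I,II,VI⟩, accept if $n_2\ge2w$, and otherwise run the sweep of Lemma 5. This is correct by Lemma 7.

For ⟨I,II,IV,VI⟩ and ⟨I,II,V,VI⟩, accept if Lemma 2 or Lemma 4 applies to the instance or its dual, and otherwise run the sweep. Every accepted instance has a tiling.

Conversely, take a tiling of a sparse instance, and dualize if necessary so that its background is 0. If $n_2+n_4\ge2$, then Lemma 3 shows that Lemma 4 applies. Otherwise $n_2+n_4=1$, and Lemma 8 gives a tame tiling. Duality preserves tameness, so the sweep accepts. ∎

**Remark.** The explicit criteria above differ in places from those printed in [2]. For example, the condition for ⟨I,III⟩ is "$w\mid n_3$ or $h\mid n_3$", which is printed there with the divisibility reversed. Also, Case (4) of the proof for ⟨I,II,V,VI⟩ there admits $(n_1,n_2,n_5,n_6)=(12,1,2,1)$ on a $4\times4$ board, which Lemma 3 rules out. The classification is unaffected. The five classes that remain open all contain I, III and VI.
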